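\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[a4paper, total={6in,9in}]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\ddt}{\frac{{\mathrm d}}{{\mathrm d}t}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{\sc Unbounded and Large-Data Soliton Amplification in the Forced Korteweg-de Vries Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
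We consider the Korteweg-de Vries (KdV) equation with a multiplicative force $a(t)u$. We prove that a soliton with a small $L^2$ perturbation survives for as long as the derivative of $\exp(-\int_0^t a)$ is small in $L^2$. This covers constant gain for all time, in which case the amplitude tends to infinity. For integrable forcing we remove the losses from the estimates of Westdorp and Hupkes, and we compute the radiated energy to leading order. For slow forcing we also dispense with closeness to a soliton: every soliton contained in an arbitrary $L^2$ datum obeys the same amplification law, and multisolitons are stable.
\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:kdv}
u_t=-\partial_x^3u-2u\partial_xu+a(t)u
\end{equation}
for a real function $u$ of $t\ge0$ and $x\in\R$. The coefficient $a\in L^2_{\rm loc}[0,\infty)$ describes gain where it is positive and damping where it is negative. We write
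\[
A(t)=\int_0^ta(s)\dd s,\qquad P(t)=\int_0^ta^2(s)e^{-2A(s)}\dd s,
\]
and $\|\cdot\|$ denotes the norm of $L^2(\R)$. We ask for which forces and which initial data the supplied energy is taken up by solitons.

For $a=0$ the equation has the soliton solutions $\phi_c(x-ct)$, where
\[
\phi_c(x)=\tfrac{3c}{2}\sech^2(\sqrt c\,x/2),\qquad c>0 .
\]
Solutions of \eqref{eq:kdv} satisfy $\|u(t)\|=e^{A(t)}\|u(0)\|$, and $\|\phi_c\|^2=6c^{3/2}$. A soliton that keeps all the energy must therefore follow the law
\begin{equation}\label{eq:cap}
c_{\rm ap}(t)=c(0)e^{\frac43A(t)} .
\end{equation}
Formal perturbation theory \cite{KM,KN,KnN} predicts this law, together with a correction to the speed and a low shelf that trails the soliton.

\subsection*{Soliton stability}

Without forcing, solutions with initial condition
\begin{equation}\label{eq:data}
u(0)=\phi_{c_*}+v_*
\end{equation}
remain near a soliton if $v_*$ is small in $H^1$ \cite{Ben,Bona}, in $L^2$ \cite{MV} or in $H^{-1}$ \cite{BK}. For multisolitons see \cite{AMV,KV}. Pego and Weinstein \cite{PW} proved exponential convergence in the norm $\|v\|_{H^1_w}=\|e^{wx}v\|_{H^1}$. Solitons in media that vary slowly in space are treated in \cite{DS,Hol,Mun}.

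The result that we improve is due to Westdorp and Hupkes \cite[Theorem 1.1]{WH1}. They take $a(t)=\epsilon f(\epsilon t/E)$ with $|f(t)|\le e^{-t}$ and $E$ bounded, and $v_*\in H^2\cap H^1_w$ with $\|v_*\|_{H^1}^2+\|v_*\|_{H^1_w}^2\ll\epsilon/E\ll1$. For $v_*=0$ they bound the remainder by $C\epsilon^{1-2p}e^{-\epsilon t/E}$ in $H^1_{w_\infty}$, for some $w_\infty<w$. They bound its squared $H^1$-norm, and the errors in amplitude and position, by $CE\epsilon^{1-4p}$. The exponent $p<\frac14$ has to be positive when $E$ is large.

Their later paper \cite{WH2} adds noise and admits any small, continuous, integrable force. With the noise switched off, it gives an $O(\epsilon)$ bound in $H^1_w$ for exact soliton data. Holmer and Zhang \cite{HZ} recently obtained a joint description of speed and position under noise alone, using an eigenvalue of the Lax operator as the speed. In these three works the amplitude is confined to a fixed compact interval, and the solution is close to a single soliton in an exponentially weighted space. We remove each of these restrictions.

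Like \cite{KM,KN,HZ}, we measure amplitudes spectrally. For $u\in L^2$, let $-\frac14c_1[u]<-\frac14c_2[u]<\dots$ be the negative eigenvalues of $-\partial_x^2-u/3$, and set $c_j[u]=0$ if there are fewer than $j$. Then $c_1[\phi_c]=c$. We call a function of time \emph{regular} if it is locally absolutely continuous, and is $C^1$ whenever $a$ is continuous.

\begin{theorem}[Unbounded amplification; see Section~\ref{sec:proofs}]\label{thm:one}
There are absolute constants $\delta_1,C_1>0$ with the following property. Let $c_*>0$, $v_*\in L^2$, $a\in L^2_{\rm loc}$ and $T\in(0,\infty]$ satisfy
\[
\eta(t):=c_*^{-3/4}\big(\|v_*\|^2+P(t)\big)^{1/2}\le\delta_1,\qquad 0\le t<T .
\]
Let $u$ solve \eqref{eq:kdv} with \eqref{eq:data}. Then $c(t)=c_1[u(t)]$ is positive and regular, and there is a regular function $\xi$ such that $v(t)=u(t,\cdot+\xi(t))-\phi_{c(t)}$ has the following properties for $t<T$.
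\begin{enumerate}
\item The remainder satisfies $\|v(t)\|\le C_1\eta(t)\|\phi_{c(t)}\|$.
\item The amplitude satisfies $|c(0)/c_*-1|\le C_1\eta(0)$ and $|c(t)/c_{\rm ap}(t)-1|\le C_1\eta^2(t)$.
\item The speed and the local energy satisfy
\[
\int_0^t\Big(c^{-1/2}|\dot\xi-c|^2+\int_\R e^{-\sqrt c|x|}v^2\dd x\Big)\dd s\le C_1\eta^2(t).
\]
\item If $T=\infty$, then $c/c_{\rm ap}$ converges and $c^{-3/2}\int e^{-\sqrt c|x|}v^2\dd x\to0$ as $t\to\infty$.
\item If $v_*\in H^1$ and $a_-=\max\{-a,0\}$, then
\[
c^{-5/2}(t)\|\partial_xv(t)\|^2\le C_1e^{2\int_0^ta_-}\big(\eta^2(t)+c_*^{-5/2}\|\partial_xv_*\|^2\big).
\]
\end{enumerate}
\end{theorem}

For integrable forcing and localized data we obtain more precise information.

\begin{theorem}[Sharp estimates; see Section~\ref{sec:proofs}]\label{thm:two}
Fix $E>0$, $0<c_-\le c_*$, $w\in(0,\sqrt{c_-})$ and $\beta\in(0,w(c_--w^2))$. There are $\delta_2,C_2>0$ with the following property. Suppose that
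\begin{equation}\label{eq:hyp2}
\|a\|_{L^1}\le E,\qquad \inf_{t\ge0}c_*e^{\frac43A(t)}\ge c_-,\qquad
\eta_*:=\|a\|_{L^2}+\|v_*\|_{H^1}+\|v_*\|_{H^1_w}\le\delta_2 .
\end{equation}
Then Theorem~\ref{thm:one} applies with $T=\infty$, and $c(t)$ converges. There is a regular function $\xi_\sharp$ such that the following hold for all $t\ge0$, with $v_\sharp(t)=u(t,\cdot+\xi_\sharp(t))-\phi_{c(t)}$.
\begin{enumerate}
\item $\displaystyle\|v_\sharp(t)\|_{H^1_w}\le C_2e^{-\beta t}\big(\|v_*\|+\|v_*\|_{H^1_w}\big)+C_2\int_0^te^{-\beta(t-s)}|a(s)|\dd s$.
\item $\|v_\sharp(t)\|_{H^1}\le C_2\eta_*$.
\item $\displaystyle|c(t)-c_{\rm ap}(t)|+\Big|\xi_\sharp(t)-\xi_\sharp(0)-\int_0^t\Big(c+\frac{2a}{3\sqrt c}\Big)\dd s\Big|\le C_2\eta_*^2$.
\item If $v_*=0$ and $a\in W^{1,1}(0,\infty)$, then
\[
\Big|c^{3/2}(t)-e^{2A(t)}\big(c_*^{3/2}-\tfrac23P(t)\big)\Big|
+\Big|\inf_{c',\xi'}\|u(t)-\phi_{c'}(\cdot-\xi')\|^2-4e^{2A(t)}P(t)\Big|\le C_2\|a'\|_{L^1}^2 .
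\]
\end{enumerate}
\end{theorem}

The last theorem has no smallness assumption on the data. For $\mathbf c=(c_1,\dots,c_N)$ with $c_1>\dots>c_N>0$, put
\[
\Sigma(\mathbf c)=\Big\{u\in L^2:\ c_j[u]=c_j\text{ for }j\le N,\quad\|u\|^2=6\sum_{j\le N}c_j^{3/2}\Big\}.
\]
By Lemma~\ref{lem:darboux} below, $u\in\Sigma(\mathbf c)$ means that $N$ Darboux transforms, with these eigenvalues, reduce $u/3$ to zero. Thus $\Sigma(\mathbf c)$ is the classical family of $N$-solitons with speeds $\mathbf c$ and arbitrary positions \cite{Crum,Deift}.

\begin{theorem}[Arbitrary data; see Section~\ref{sec:proofs}]\label{thm:three}
Fix $f\in L^1(0,\infty)\cap L^\infty(0,\infty)$ and $\theta>0$, and let $a(t)=\epsilon f(\epsilon t)$ with $\epsilon>0$.
\begin{enumerate}
\item For each $M>0$ there is $\delta_3>0$ such that $\epsilon\le\delta_3$ and $\|u(0)\|\le M$ imply
\[
\sup_{t\ge0}\,\sup_{j\ge1}\big|c_j[u(t)]-c_j[u(0)]e^{\frac43A(t)}\big|\le\theta .
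\]
\item For each $\mathbf c$ there is $\delta_4>0$ such that $\epsilon+\dist_{L^2}(u(0),\Sigma(\mathbf c))\le\delta_4$ implies
\[
\sup_{t\ge0}\,\dist_{L^2}\big(u(t),\Sigma(c_1[u(t)],\dots,c_N[u(t)])\big)\le\theta .
\]
\end{enumerate}
\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item For constant gain $a\equiv\epsilon$ we have $P\le\epsilon/2$. If $\epsilon$ and $v_*$ are small, Theorem~\ref{thm:one} holds for all time and $c(t)$ grows like $e^{4\epsilon t/3}$. For constant damping $a\equiv-\epsilon$, it holds until $c$ has dropped to a fixed multiple of $\epsilon^{2/3}$. At that point the damping rate is comparable to the soliton's own rate $c^{3/2}$.
\item Theorem~\ref{thm:two} contains \cite[Theorem 1.1]{WH1}. For the forces considered there, $\|a\|_{L^1}\le E\le E_{\max}$ and $\|a\|_{L^2}^2\le\epsilon E/2$. Take $c_-=c_*e^{-4E_{\max}/3}$, any weight below $\min\{w,\sqrt{c_-}\}$, and $\epsilon/E\le\beta/2$. All four conclusions of that theorem follow with $p=0$, and without the large factor $E/\epsilon$ in front of the squared norms of $v_*$. The admissible size of $v_*$ no longer shrinks with $\epsilon$. If $A\ge0$, no weight is lost.
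\item Let $a=\epsilon f(\epsilon t/E)$ with $E$ and $0\ne f\in W^{1,1}$ fixed. Then $P(\infty)$ is a positive multiple of $\epsilon$, while the error in item 4 of Theorem~\ref{thm:two} is $O(\epsilon^2)$. Our bounds on $\|v\|$ and on $c-c_{\rm ap}$ therefore have the optimal order. The radiated power $4a^2$ agrees with the formally predicted shelf, which has height $2a/\sqrt c$ and is left behind at speed $c$.
\item Theorem~\ref{thm:three} allows collisions, large radiation and infinitely many eigenvalues. Item 1 needs no spectral gap, and it also shows that slow forcing creates no soliton of order-one size. It is an averaging theorem on the line; on the circle see \cite{KP,Huang}. We do not obtain a rate in $\epsilon$.
\end{enumerate}
\end{remarks}

\subsection*{Approach}

Instead of subtracting the soliton, we remove it by a Darboux transform. Transforms of Miura and B\"acklund type are an established route to stability for unforced equations \cite{MV,MP,AMV,BK}, and we borrow this idea. The force destroys integrability. We find, however, that the transformed function $r$ still obeys an exact local energy law, in which the force contributes only $2ar^2$ and a total derivative.

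The factor $e^{-2A}$ removes the first contribution exactly, which is why $a$ need not be integrable. The second is absorbed by a monotonicity estimate of the kind introduced by Kato \cite{Kato} and by Martel and Merle \cite{MM}; compare the use of a virial estimate in \cite{Hol}. As in \cite{WH1}, we rescale with the soliton. The resulting dilation term, which required shrinking weights there, is handled here by the Cauchy--Schwarz inequality.

For large data we observe that \eqref{eq:cap} amounts to the statement that the $j$th eigenfunction travels with average speed $c_j$. We prove this by following a small power of the eigenfunction. That power is spread over so long an interval that an $L^2$ potential hardly affects its motion.

\subsection*{Outline}

Section~\ref{sec:mod} derives the exact equations for $c$, $\xi$ and $r$, and Section~\ref{sec:compare} compares $r$ with $v$. The $L^2$ and $H^1$ estimates are in Sections~\ref{sec:long} and~\ref{sec:energy}. Section~\ref{sec:weighted} treats weighted decay, the phase and the radiated energy. Section~\ref{sec:average} concerns large data, and Section~\ref{sec:proofs} assembles the proofs.

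\section{Modulation system}\label{sec:mod}

In this section we replace $u$ by the triple $(c,\xi,r)$ and compute its evolution. The following standard facts allow us to work with smooth solutions. We write $H^\infty=\bigcap_kH^k$.

\begin{lemma}[See Appendix~\ref{app:wp}]\label{lem:wp}
For $u(0)\in L^2$ and $a\in L^2_{\rm loc}$, equation \eqref{eq:kdv} has a solution $u\in C([0,\infty);L^2)$, unique in the Bourgain class, and $\|u(t)\|=e^{A(t)}\|u(0)\|$. Two solutions whose data and forces have norm at most $M$ in $L^2(\R)$ and $L^2(0,T)$ satisfy
\begin{equation}\label{eq:lip}
\sup_{t\le T}\|u(t)-\tilde u(t)\|\le C(M,T)\big(\|u(0)-\tilde u(0)\|+\|a-\tilde a\|_{L^2(0,T)}\big).
\end{equation}
If $u(0)\in H^\infty$, then $u\in C([0,\infty);H^k)$ for all $k$. If also $e^{wx}u(0)\in H^\infty$ with $w>0$, then $e^{wx}u(t)$ is bounded in each $H^k$ on bounded time intervals.
\end{lemma}

\begin{itemize}
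\item[\textbf{S1}] \textit{We have $a\in L^2_{\rm loc}$ and $u(0)\in H^\infty$. We put $q=u/3$, so that $q_t+q_{xxx}+6qq_x=aq$.}
\end{itemize}
In this setting $e^{-A}q$ is $C^1$ in time with values in every $H^k$. The quantities that we differentiate below are therefore locally absolutely continuous, and identities for their derivatives hold for almost every $t$.

For $q\in L^2$ let $L_q=-\partial_x^2-q$ and $\lambda_j[q]=\frac14c_j[3q]$. The negative eigenvalues $-\lambda_j$ are simple and isolated. Hence they and their normalized eigenfunctions in $H^{k+2}$ depend smoothly on $q\in H^k$. Suppose that $\kappa=\lambda_1^{1/2}>0$, and let $\psi>0$ be the ground state with $\|\psi\|=1$. We define
\[
c=4\kappa^2,\qquad\xi=\int x\psi^2\dd x,\qquad m=-\frac{\psi_x}{\psi},\qquad r=q-2m_x,\qquad\mu=\int r\psi^2\dd x,
\]
and call $r$ the \emph{Darboux transform} of $q$. The eigenvalue equation gives
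\begin{equation}\label{eq:riccati}
q=\kappa^2-m^2+m_x,\qquad r=\kappa^2-m^2-m_x .
\end{equation}
Let $\mathcal H[q]=\int\frac12q_x^2-q^3\dd x$. The next lemma is essentially classical \cite{Crum,Deift,BL}. We include a proof because our potentials are only in $L^2$.

\begin{lemma}\label{lem:darboux}
Let $q\in L^2$ and $\kappa>0$. Then $m-\kappa\tanh\in H^1$, $r\in L^2$ and $\lambda_j[r]=\lambda_{j+1}[q]$. Moreover,
\begin{equation}\label{eq:trace}
\|q\|^2=\tfrac{16}3\kappa^3+\|r\|^2,\qquad\langle q,\psi^2\rangle=\tfrac43\kappa^2-\tfrac13\mu .
\end{equation}
If $q\in H^1$, then $r\in H^1$ and $\mathcal H[q]=\mathcal H[r]-\frac{32}5\kappa^5$.
\end{lemma}

\begin{proof}
Choose $x_1$ so that $\|q\|_{L^2(x_1,\infty)}$ is small. The equation
\[
z(x)=-\int_x^\infty e^{-2\kappa(y-x)}(z^2+q)(y)\dd y
\]
then has a solution in $H^1(x_1,\infty)$, by contraction. The function $\exp(-\int_{x_1}^x(\kappa+z))$ is a decaying solution of the eigenvalue equation. Its Wronskian with $\psi$ is constant and integrable, hence zero. So $m=\kappa+z$ near $+\infty$. The same argument applies at $-\infty$.

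The operators $L_q+\kappa^2=(-\partial_x+m)(\partial_x+m)$ and $L_r+\kappa^2=(\partial_x+m)(-\partial_x+m)$ have the same nonzero spectrum. The second has trivial kernel, since $1/\psi\notin L^2$. This gives $\lambda_j[r]=\lambda_{j+1}[q]$.

With $U=\kappa^2-m^2$, we obtain from \eqref{eq:riccati}
\[
q^2-r^2=4Um_x,\qquad q^3-r^3=6U^2m_x+2m_x^3,\qquad\tfrac12(q_x^2-r_x^2)=-2m(m_x^2)_x .
\]
Integration gives the formulas for $\|q\|^2$ and $\mathcal H[q]$. Finally $\int m_x\psi^2=2\int m^2\psi^2$. Hence $\langle q,\psi^2\rangle=\kappa^2+\int m^2\psi^2$ and $\mu=\kappa^2-3\int m^2\psi^2$.
\end{proof}

\subsection*{Modulation equations}

We recall the Lax equation \cite{Lax}. If $a=0$, each eigenvalue $-\lambda$ of $L_q$ is constant, and its normalized real eigenfunction satisfies
\begin{equation}\label{eq:lax}
\psi_t=q_x\psi-(2q+4\lambda)\psi_x .
\end{equation}
For $\rho=\psi^2$ we have $q\rho_x=(\lambda\psi^2-\psi_x^2)_x$, and therefore
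\begin{equation}\label{eq:current}
\rho_t+4\lambda\rho_x=2(q\rho)_x-4q\rho_x=-J_x,\qquad J=4\lambda\psi^2-4\psi_x^2-2q\psi^2 .
\end{equation}
Since $\|\psi_x\|^2=\langle q,\psi^2\rangle-\lambda$, the total current is
\begin{equation}\label{eq:total}
\int J\dd x=-6\big(\langle q,\psi^2\rangle-\tfrac43\lambda\big).
\end{equation}
For general $a$, the chain rule adds to each time derivative $a$ times the variation in the direction $q$. In particular, every eigenvalue satisfies
\begin{equation}\label{eq:lambda}
\dot\lambda=a\langle q,\psi^2\rangle .
\end{equation}

We return to the ground state and set
\[
n=\psi^{-2}\int_{-\infty}^x(r-\mu)\psi^2\dd y,\qquad g=\tfrac23m-\tfrac13n .
\]
Thus $n_x-2mn=r-\mu$, and $\psi^2n\to0$ at both ends of the line. The forcing terms are
\[
G=\tfrac23(m+n)_x,\qquad B=\mu m+(\kappa^2-m^2)n,\qquad\Xi=-2\int(x-\xi)\psi^2(x)\int_\xi^xg(y)\dd y\dd x .
\]

\begin{proposition}\label{prop:mod}
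Assume \textbf{S1}, and let $\kappa>0$ on $[0,T]$. On this interval,
\begin{gather}
\dot\kappa/\kappa=a\big(\tfrac23-\tfrac16\kappa^{-2}\mu\big),\qquad\dot\xi=4\kappa^2+2\mu+a\Xi,\label{eq:mod}\\
r_t+r_{xxx}+6rr_x=a(r+G),\label{eq:r}\\
(r^2)_t+\partial_x\big[(r^2)_{xx}-3r_x^2+4r^3-\tfrac43aB\big]=2ar^2 .\label{eq:local}
\end{gather}
Moreover $B\to\pm\kappa\mu$ as $x\to\pm\infty$.
\end{proposition}

\begin{proof}
The set $q([0,T])$ is compact in $L^2$, so the point $x_1$ in the last proof can be chosen independently of $t$. Uniformly in $t$, it follows that $\psi$ decays exponentially and that $m$ and $n$ are bounded. By \eqref{eq:riccati}, $r$ is bounded in every $H^k$. These facts justify the integrations below and give the limits of $B$.

The equation for $\kappa$ follows from \eqref{eq:lambda} and \eqref{eq:trace}. Let $\psi^\flat\in H^2$ be the variation of $\psi$ in the direction $q$, and let $m^\flat=-(\psi^\flat/\psi)_x$ be that of $m$. Varying \eqref{eq:riccati} gives
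\begin{equation}\label{eq:g}
m^\flat_x-2mm^\flat=q-\langle q,\psi^2\rangle .
\end{equation}
The function $g$ solves the same equation, because
\[
g_x-2mg=\tfrac23(m_x-2m^2)-\tfrac13(r-\mu)=q-\tfrac43\kappa^2+\tfrac13\mu .
\]
So $\psi^2(m^\flat-g)$ is constant. It vanishes at infinity, whence $m^\flat=g$.

The force adds $2a\psi\psi^\flat$ to the right side of \eqref{eq:current}, and $\psi^\flat/\psi$ differs from $-\int_\xi^xg$ by a constant. We multiply by $x-\xi$ and integrate. Since $\int J=2\mu$ by \eqref{eq:total} and \eqref{eq:trace}, we obtain the equation for $\xi$.

From \eqref{eq:lax} and \eqref{eq:riccati},
\[
m_t=-\partial_x\big[q_x+(2q+4\kappa^2)m\big]+ag=-m_{xxx}-6(\kappa^2-m^2)m_x+ag .
\]
Miura's identity \cite{Miura} reads
\[
r_t+r_{xxx}+6rr_x=(\kappa^2)_t-(2m+\partial_x)\big(m_t+m_{xxx}+6(\kappa^2-m^2)m_x\big).
\]
By \eqref{eq:lambda} and \eqref{eq:g}, its right side equals $a(q-2g_x)=a(r+G)$. This is \eqref{eq:r}. Finally, $\kappa^2-m^2=r+m_x$ gives
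\[
B_x=m_x(\mu-2mn+n_x)+rn_x=r(m+n)_x=\tfrac32rG .
\]
Multiplying \eqref{eq:r} by $2r$ now yields \eqref{eq:local}.
\end{proof}

\section{Comparison on weighted spaces}\label{sec:compare}

Here we show that $r$ controls the distance from $q$ to the soliton, both globally and locally. Time plays no role. We call $q$ \emph{normalized} if $\kappa=1$ and $\xi=0$. We write
\[
m_0=\tanh,\qquad S=\sech^2,\qquad\tilde v=q-2S,\qquad z=m-m_0,\qquad\nu=n-\tfrac12\mu m_0 .
\]
Local size is measured by
\[
\Lambda^2=\int r^2\omega\dd x,\qquad\omega(x)=\sech(x/2),\qquad\M_\sigma h=e^{-\sigma|\cdot|}*|h|\quad(1\le\sigma<2).
\]
Directly from the definitions,
\begin{equation}\label{eq:M}
\M_\sigma h\le\|h\|,\qquad\M_\sigma h(x)\le e^{\sigma|x-y|}\M_\sigma h(y),\qquad\M_\sigma r(0)\le C\Lambda .
\end{equation}
Also $\M_{\sigma'}\M_\sigma h\le C\M_\sigma h$ for $\sigma'>\sigma$.

\begin{proposition}\label{prop:static}
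For each $\sigma\in[1,2)$ there are $\delta,C>0$ such that every normalized $q\in L^2$ with $\|r\|\le\delta$ satisfies
\begin{enumerate}
\item $\psi^2(x)\le Ce^{-3|x|/2}$;
\item $|z|+|\nu|\le C\M_\sigma r$ and $|z|\le C\M_\sigma\tilde v$ pointwise;
\item $|\mu|+|\Xi|\le C\M_\sigma r(0)$ and $|\mu-\frac12\langle r,S\rangle|\le C\Lambda^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\tau=(2-\sigma)/4$ and $\ell=\M_\sigma r(0)$. The equations \eqref{eq:riccati} become
\begin{equation}\label{eq:z}
z'+(2m_0+z)z=-r,\qquad z'-(2m_0+z)z=\tilde v .
\end{equation}
Since $m\to\pm1$, it has a zero. We first translate so that this zero, instead of $\xi$, lies at the origin. Then
\[
z(x)=-\int_0^x\frac{S(x)}{S(y)}e^{-\int_y^xz}\,r(y)\dd y .
\]
On the largest interval around $0$ where $|z|\le\tau$, the kernel is at most $4e^{-\sigma|x-y|}$. There we have $|z|\le4\M_\sigma r\le4\delta$. If $4\delta<\tau$, this interval is the whole line.

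Now $\psi^2=\frac12KSe^{-2Z}$, where $K$ is a constant and $Z=\int_0^xz$. By \eqref{eq:M} we have $|Z|\le\min\{\tau|x|,4\ell e^{\sigma|x|}\}$, so that $S|e^{-2Z}-1|\le C\ell e^{-2\tau|x|}$. The normalization of $\psi$ gives $|K-1|\le C\ell$. Consequently
\begin{equation}\label{eq:psi}
|\psi^2-\tfrac12S|\le C\ell e^{-2\tau|x|},\qquad\frac{\psi^2(y)}{\psi^2(x)}\le Ce^{-(\sigma+2\tau)|x-y|}\quad\text{for $x$ between $0$ and $y$}.
\end{equation}
In particular $|\xi|\le C\ell\le1$. We now translate back to $\xi=0$. This changes $\ell$ by a bounded factor. It changes $m_0$ and $S$ by $O(\ell e^{-2|x|})$, which is $O(\M_\sigma r)$ by \eqref{eq:M}. Hence \eqref{eq:psi} and $|z|\le C\M_\sigma r$ persist.

Item 1 and the bound $|\mu|\le C\ell$ follow from \eqref{eq:psi}. The case $\sigma=1$ of \eqref{eq:psi} gives
\[
|\mu-\tfrac12\langle r,S\rangle|\le C\Lambda\int e^{-|x|/2}|r|\dd x\le C\Lambda^2 .
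\]
Next, $\nu$ satisfies
\begin{equation}\label{eq:nu}
\psi^{-2}(\psi^2\nu)'=\nu'-2m\nu=r-\tfrac32\mu S+\mu m_0z .
\end{equation}
We integrate from $+\infty$ if $x\ge0$ and from $-\infty$ if $x<0$. By \eqref{eq:psi},
\[
|\nu|\le C\M_{\sigma+2\tau}(|r|+\M_\sigma r)\le C\M_\sigma r .
\]
We integrate the second equation in \eqref{eq:z} from infinity in the same way. Since $|z|\le C\delta\le2-\sigma$, this gives $|z|\le4\M_\sigma\tilde v$.

Finally $g=(\frac23-\frac16\mu)m_0+\frac23z-\frac13\nu$, so that
\[
\int_0^xg\dd y=(\tfrac23-\tfrac16\mu)\log\cosh x+O(\ell e^{\sigma|x|}).
\]
The function $xS(x)\log\cosh x$ is odd. Hence \eqref{eq:psi} gives $|\Xi|\le C\ell$.
\end{proof}

\begin{corollary}\label{cor:norms}
In the setting of Proposition~\ref{prop:static}, let $0\le b<\sigma$. Every weight $\varpi>0$ with $|\varpi'|\le b\varpi$ satisfies $\|\varpi z\|+\|\varpi\tilde v\|\le C\|\varpi r\|$. If $q\in H^1$, then also
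\[
C^{-1}\|r\|_{H^1_b}\le\|\tilde v\|_{H^1_b}\le C\|r\|_{H^1_b},\qquad|\mu|+|\Xi|+\|G-\tfrac23S\|_{H^1_b}\le C\|r\|_{H^1_b} .
\]
The constant depends only on $\sigma$ and on a lower bound for $\sigma-b$.
\end{corollary}

\begin{proof}
Young's inequality gives $\|\varpi\M_\sigma h\|\le2(\sigma-b)^{-1}\|\varpi h\|$. The Cauchy--Schwarz inequality gives $\M_\sigma h(0)\le C\|e^{bx}h\|$. The functions $z$ and $\nu$ are bounded, and $|\mu|S\le C\M_\sigma r$. So \eqref{eq:z} and \eqref{eq:nu} yield
\[
|\tilde v|+|z'|+|\nu'|\le C(|r|+\M_\sigma r),\qquad|\tilde v'|+|z''|+|\nu''|\le C(|r'|+|r|+\M_\sigma r).
\]
The bound $|z|\le C\M_\sigma\tilde v$ gives the corresponding estimates of $r$ and $r'$ in terms of $\tilde v$. It remains to note that $G-\frac23S=\frac23(\frac12\mu S+z'+\nu')$.
\end{proof}

A general $q$ is reduced to the normalized potential $\hat q(y)=\kappa^{-2}q(\xi+y/\kappa)$. Quantities built from $\hat q$ carry a hat. With $y=\kappa(x-\xi)$ we have
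\[
r=\kappa^2\hat r,\qquad G=\kappa^2\hat G,\qquad B=\kappa^3\hat B,\qquad\mu=\kappa^2\hat\mu,\qquad\Xi=\kappa^{-1}\hat\Xi .
\]
In Sections~\ref{sec:long}--\ref{sec:proofs}, the symbols $\tilde v$, $z$ and $\Lambda$ always refer to $\hat q$. The remainder in Theorem~\ref{thm:one} is then $v(t,x)=3\kappa^2\tilde v(t,\kappa x)$.

\section{Long-time control}\label{sec:long}

This section contains the basic $L^2$ estimate. The scaling
\[
u\mapsto\alpha^2u(\alpha^3t,\alpha x),\qquad a\mapsto\alpha^3a(\alpha^3t)
\]
preserves \eqref{eq:kdv}, the size $\eta$, and the conclusions of Theorem~\ref{thm:one}. We may therefore fix $c_*$.

\begin{itemize}
\item[\textbf{S2}] \textit{Setting \textbf{S1} holds, and $u(0)$ is given by \eqref{eq:data} with $c_*=4$ and $v_*\in C_c^\infty$.}
\end{itemize}
In this section and the next, we use Section~\ref{sec:compare} with $\sigma=1$, and all constants are absolute. We write $\Var$ for total variation.

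\begin{proposition}[Long-time control]\label{prop:long}
There are $\delta_5,C>0$ such that \textbf{S2} and $\eta(T)\le\delta_5$ imply the following. For $t\le T$ we have $\frac12\le e^{-2A}\kappa^3\le2$ and
\[
\|\hat r(t)\|^2+\int_0^t\kappa^3\Lambda^2\dd s+\Var_{[0,t]}\big(e^{-2A}\kappa^3\big)+\Var_{[0,t]}\big(e^{-2A}\kappa^3\Lambda^2\big)\le C\eta^2(t).
\]
In addition, $|\kappa(0)-1|+|\xi(0)|\le C\|v_*\|$.
\end{proposition}

We need two preparations. The first handles the initial data.

\begin{lemma}\label{lem:rayleigh}
If $q\in L^2$ and $\kappa>0$, then $3\|r\|\le\|3q-\phi_{c'}(\cdot-\xi')\|$ for all $c'>0$ and $\xi'\in\R$.
\end{lemma}

\begin{proof}
By scaling and translation we may take $c'=4$ and $\xi'=0$. Write $q=2S+h$ and $\iota=\frac12\langle h,S\rangle$. Testing $L_q$ with $\sech x$ gives $\kappa^2\ge1+\iota$. By convexity, $\kappa^3\ge1+\frac32(\kappa^2-1)\ge1+\frac32\iota$. Since $\|q\|^2=\frac{16}3+8\iota+\|h\|^2$, identity \eqref{eq:trace} gives $\|r\|\le\|h\|$.
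\end{proof}

The second is the monotonicity estimate. Put $\chi(y)=\int_{-\infty}^y\omega$, and define
\[
V_\varphi=e^{-2A}\int r^2\varphi\big(\kappa(x-\xi)\big)\dd x,\qquad\Lambda_1^2=\int(\hat r^2+\hat r_y^2)\omega\dd y .
\]

\begin{lemma}\label{lem:virial}
There are $\delta_6,C>0$ such that, under \textbf{S1}, the conditions $\kappa>0$ and $\|\hat r\|\le\delta_6$ imply
\[
e^{2A}\dot V_1=\tfrac83a\kappa^3\hat\mu,\qquad e^{2A}\dot V_\chi\le-\kappa^6\Lambda_1^2+Ca^2,\qquad e^{2A}|\dot V_\omega|\le C(\kappa^6\Lambda_1^2+a^2).
\]
\end{lemma}

\begin{proof}
Let $\varphi\in\{1,\chi,\omega\}$. From \eqref{eq:local} and \eqref{eq:mod} we obtain $e^{2A}\dot V_\varphi=\kappa^6I_1+a\kappa^3I_2$, where
\begin{align*}
I_1&=\int\hat r^2\varphi'''-\big(3\hat r_y^2+(4+2\hat\mu)\hat r^2-4\hat r^3\big)\varphi'\dd y,\\
I_2&=\tfrac43\hat\mu\big(\varphi(\infty)+\varphi(-\infty)\big)+\int\Big(\big((\tfrac23-\tfrac16\hat\mu)y-\hat\Xi\big)\hat r^2-\tfrac43\hat B\Big)\varphi'\dd y .
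\end{align*}
The choice $\varphi=1$ gives the first claim.

In all three cases $|\varphi'|+|\varphi'''|\le C\omega$. Proposition~\ref{prop:static} gives $|\hat\mu|+|\hat\Xi|\le C\Lambda\le C\delta_6$ and $|\hat B|\le C(\Lambda+\M_1\hat r)$. Since $\M_1\omega\le C\omega$, we have $\int|\hat B|\omega\le C\Lambda$. The function $(1+|y|)\sqrt\omega$ is bounded, so the dilation term obeys
\[
\int(1+|y|)\hat r^2\omega\dd y\le C\|\hat r\|\Lambda .
\]
Thus $|I_2|\le C\Lambda$, and $|a\kappa^3I_2|\le\kappa^6\Lambda^2+Ca^2$.

The cubic term satisfies
\[
\int|\hat r|^3\omega\dd y\le\|\hat r\|\,\|\sqrt\omega\,\hat r\|_{L^\infty}\|\sqrt\omega\,\hat r\|\le C\delta_6\Lambda_1^2 .
\]
Hence $|I_1|\le C\Lambda_1^2$. For $\varphi=\chi$ we use $\omega''\le\omega/4$ to get $I_1\le(-3+C\delta_6)\Lambda_1^2\le-2\Lambda_1^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
Testing with $\sech x$ shows that $\kappa(0)>0$. Lemma~\ref{lem:rayleigh} gives $\|r(0)\|\le\|v_*\|/3$, and then \eqref{eq:trace} gives $|\kappa(0)-1|\le C\|v_*\|$. Corollary~\ref{cor:norms} yields $\|v(0)\|\le C\|v_*\|$. Therefore $\|\phi_4(\cdot-\xi(0))-\phi_4\|\le C\|v_*\|$, which forces $|\xi(0)|\le C\|v_*\|$.

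Let $[0,T_1]\subset[0,T]$ be the maximal interval on which $\frac12\le e^{-2A}\kappa^3\le2$ and $\|\hat r\|\le\delta_6$. Both quantities are continuous, by \eqref{eq:trace}. Since $0\le V_\chi\le2\pi V_1$, Lemma~\ref{lem:virial} gives
\[
\int_0^te^{-2A}\kappa^6\Lambda_1^2\dd s\le2\pi\|r(0)\|^2+CP(t)\le C\eta^2(t),\qquad t\le T_1 .
\]
This bounds $\int_0^t\kappa^3\Lambda^2$ and the variation of $V_\omega=e^{-2A}\kappa^3\Lambda^2$. It also gives
\[
\int_0^t|\dot V_1|\dd s\le CP^{1/2}(t)\Big(\int_0^te^{-2A}\kappa^6\Lambda^2\dd s\Big)^{1/2}\le C\eta^2(t).
\]
By \eqref{eq:trace}, the sum $\frac{16}3e^{-2A}\kappa^3+V_1=\|q(0)\|^2$ is constant. Also $V_1=e^{-2A}\kappa^3\|\hat r\|^2$. All the claimed bounds therefore hold on $[0,T_1]$. For small $\delta_5$ they strictly improve the conditions that define $T_1$. Hence $T_1=T$.
\end{proof}

\section{Energy evolution}\label{sec:energy}

We now control one derivative of $r$. Gain helps in this estimate, because it steepens the soliton faster than the radiation.

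\begin{proposition}\label{prop:H1}
After decreasing $\delta_5$, the hypotheses of Proposition~\ref{prop:long} imply
\[
\|\hat r(T)\|_{H^1}^2\le Ce^{2\int_0^Ta_-}\big(\eta^2(T)+\|v_*\|_{H^1}^2\big).
\]
\end{proposition}

\begin{proof}
The KdV part of the flow conserves $\mathcal H$, so $\ddt\mathcal H[q]=a(2\mathcal H[q]-\int q^3)$. By Lemma~\ref{lem:darboux}, $\mathcal H[\hat r]=\kappa^{-5}\mathcal H[q]+\frac{32}5$. Together with \eqref{eq:mod}, this gives
\begin{equation}\label{eq:H}
\ddt\mathcal H[\hat r]=a\Big(\big(-\tfrac43+\tfrac56\hat\mu\big)\mathcal H[\hat r]-\tfrac{16}3\hat\mu+\tfrac{128}{15}-\int\hat q^3\dd y\Big).
\end{equation}
Write $\eta=\eta(T)$ and $Y=\mathcal H[\hat r]+\eta^2$. On $[0,T]$ we have $\|\hat r\|\le C\eta$ and $\int|\hat r|^3\le C\eta^2\|\hat r\|_{H^1}$. For small $\eta$, it follows that $Y$ is comparable to $\|\hat r\|_{H^1}^2+\eta^2$.

Since $\int(2S)^3=\frac{128}{15}$, Corollary~\ref{cor:norms} gives
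\[
\Big|\int\hat q^3\dd y-\tfrac{128}{15}\Big|=\Big|\int12S^2\tilde v+6S\tilde v^2+\tilde v^3\dd y\Big|\le C(\Lambda+\eta Y).
\]
Let $a_+=\max\{a,0\}$. For small $\eta$, equation \eqref{eq:H} now implies
\[
\dot Y\le\big(-\tfrac43a+\tfrac13|a|\big)Y+C|a|(\eta^2+\Lambda)=\big(\tfrac53a_--a_+\big)Y+C|a|(\eta^2+\Lambda).
\]
We have $\int_0^Ta_+(s)e^{-\int_s^Ta_+}\dd s\le1$. By Proposition~\ref{prop:long},
\[
\int_0^T|a|\Lambda\dd s\le\Big(\int_0^Ta^2\kappa^{-3}\dd s\Big)^{1/2}\Big(\int_0^T\kappa^3\Lambda^2\dd s\Big)^{1/2}\le C\eta^2 .
\]
With $E_-=\int_0^Ta_-$, Gr\"onwall's inequality yields $Y(T)\le e^{5E_-/3}\big(Y(0)+C(1+E_-)\eta^2\big)$. The bounds on $\kappa(0)$ and $\xi(0)$ give $\|v(0)\|_{H^1}\le C\|v_*\|_{H^1}$. So $Y(0)\le C(\eta^2+\|v_*\|_{H^1}^2)$ by Corollary~\ref{cor:norms}.
\end{proof}

\section{Weighted decay and phase}\label{sec:weighted}

In this section the force is integrable, and constants may depend on $E,c_-,w$ and $\beta$.

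\begin{itemize}
\item[\textbf{S3}] \textit{Setting \textbf{S2} holds, the constants $E,c_-,w,\beta$ are as in Theorem~\ref{thm:two}, and \eqref{eq:hyp2} holds with $\delta_2$ sufficiently small.}
\end{itemize}
Here $\eta\le C\eta_*$, so Proposition~\ref{prop:long} applies for all time. It shows that $\kappa$ is bounded and that
\begin{equation}\label{eq:apriori}
c\ge c_--C\eta_*,\qquad\|r\|\le C\eta_*,\qquad\int_0^\infty\Lambda^2\dd t\le C\eta_*^2 .
\end{equation}
Fix $\sigma\in[1,2)$ with $\sigma>2w/\sqrt{c_-}$. Then $b=w/\kappa$ stays in a compact subset of $(0,\sigma)$. By Corollary~\ref{cor:norms}, the quantity
\[
X(t)=\|r(t,\cdot+\xi(t))\|_{H^1_w}
\]
is comparable to $\|\hat r\|_{H^1_b}$ and to $\|v\|_{H^1_w}$.

\begin{proposition}\label{prop:decay}
Under \textbf{S3},
\[
X(t)\le Ce^{-\beta t}\big(\|v_*\|+\|v_*\|_{H^1_w}\big)+C\int_0^te^{-\beta(t-s)}|a(s)|\dd s .
\]
In particular, $\|X\|_{L^2(0,\infty)}+\|X\|_{L^\infty(0,\infty)}\le C\eta_*$.
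\end{proposition}

\begin{proof}
Let $W=e^{wx}r(t,x+\xi(t))$. Lemma~\ref{lem:wp}, the bound $|z|\le C\M_\sigma\tilde v$ and \eqref{eq:z} show that $W$ is locally bounded in time with values in every $H^k$. With $r$ and $G$ evaluated at $x+\xi$, equation \eqref{eq:r} becomes
\[
W_t=-(\partial_x-w)^3W+(\dot\xi-6r)(\partial_x-w)W+aW+ae^{wx}G .
\]
The symmetric part of $-(\partial_x-w)^3+\dot\xi(\partial_x-w)$ is $3w\partial_x^2-w(\dot\xi-w^2)$. By \eqref{eq:mod} and \eqref{eq:apriori}, $\dot\xi\ge c_--C\eta_*-C|a|$. The nonlinear term satisfies
\[
|\langle r(W_x-wW),W-W_{xx}\rangle|\le C\|r\|\,\|W\|_{H^2}^2\le C\eta_*\big(\|W_x\|_{H^1}^2+X^2\big).
\]
Corollary~\ref{cor:norms} gives $\|e^{wx}G\|_{H^1}\le C(1+X)$. Taking the $H^1$ inner product with $W$, we find for small $\eta_*$ that
\[
\tfrac12\ddt X^2\le-\beta X^2+C|a|(X^2+X).
\]
The bounds on $\kappa(0)$ and $\xi(0)$ give $X(0)\le C(\|v_*\|+\|v_*\|_{H^1_w})$. Since $\|a\|_{L^1}\le E$, the two claims follow from the inequalities of Gr\"onwall and Young.
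\end{proof}

The term $2\mu$ in the equation for $\xi$ is linear in $r$. To evaluate its time integral, we test $r$ against a one-sided function, in the spirit of \cite{PW}. Let
\[
\zeta=\tfrac18e^{-2|\cdot|}*(1+m_0),\qquad I(t)=\kappa^{-2}\int r\,\zeta\big(\kappa(x-\xi)\big)\dd x .
\]
Then $4\zeta'-\zeta'''=\frac12S$. The function $\zeta-\frac18$ is odd, so $\langle\zeta,S\rangle=\frac14$. Moreover $0\le\zeta\le C\min\{1,e^{\sigma y}\}$ and $|\zeta'|\le Ce^{-\sigma|y|}$.

\begin{lemma}\label{lem:phase}
Under \textbf{S3}, we have $|I|\le CX$ and
\[
\dot I=-\mu+\frac a{6\kappa}+\mathcal E,\qquad\int_0^\infty|\mathcal E|\dd t\le C\eta_*^2 .
\]
\end{lemma}

\begin{proof}
The functions $e^{-by}\zeta$ and $e^{-by}(1+|y|)\zeta'$ are bounded in $L^2$. In particular $|I|\le CX$. From \eqref{eq:r} and \eqref{eq:mod},
\begin{equation}\label{eq:I}
\begin{split}
\dot I={}&\kappa^2\int-\tfrac12S\hat r+(3\hat r^2-2\hat\mu\hat r)\zeta'\dd y\\
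&+\frac a\kappa\int\hat G\zeta+\big((\tfrac23-\tfrac16\hat\mu)y-\hat\Xi\big)\hat r\zeta'\dd y+\tfrac13a(\hat\mu-1)I .
\end{split}
\end{equation}
By item 3 of Proposition~\ref{prop:static}, the first line equals $-\mu+O(\Lambda^2)$. By Corollary~\ref{cor:norms}, $\langle\hat G,\zeta\rangle=\frac16+O(X)$. The remaining terms are $O(|a|X)$. Thus $|\mathcal E|\le C(\Lambda^2+|a|X)$, and we conclude with \eqref{eq:apriori} and Proposition~\ref{prop:decay}.
\end{proof}

The same quantity $\mu$ drives the energy of $r$. The lemma therefore also determines the radiated energy.

\begin{corollary}\label{cor:shelf}
Assume \textbf{S3} with $v_*=0$ and $a\in W^{1,1}$, and put $\alpha=\|a'\|_{L^1}$. Then, uniformly in $t$,
\[
e^{-2A}\|r\|^2=\tfrac49P+O(\alpha^2),\qquad\|v\|^2=9\|r\|^2+O(\alpha^2).
\]
\end{corollary}

\begin{proof}
We have $|a|\le\alpha$, and hence $\eta_*^2\le E\alpha$ and $|I|+X\le C\alpha$. Since $r(0)=0$, Lemmas~\ref{lem:virial} and~\ref{lem:phase} give
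\[
e^{-2A}\|r\|^2=\tfrac83\int_0^te^{-2A}a\kappa\mu\dd s=\tfrac49P+\tfrac83\int_0^te^{-2A}a\kappa(\mathcal E-\dot I)\dd s .
\]
The term with $\mathcal E$ is $O(\alpha\eta_*^2)=O(\alpha^2)$. In the term with $\dot I$ we integrate by parts. The derivative of $e^{-2A}a\kappa$ is $O(|a'|+a^2)$, so this term is $O(\alpha^2)$ as well.

By \eqref{eq:z}, $S\tilde v=(Sz)'-Sz^2$. Expanding $\|2S+\tilde v\|^2$ in \eqref{eq:trace} therefore gives
\[
\|\tilde v\|^2=\|\hat r\|^2+4\int Sz^2\dd y .
\]
As $v_*=0$, we may also apply Proposition~\ref{prop:decay} with the weight $\sqrt{c_-}/4$ and any admissible rate, after decreasing $\delta_2$. For that weight $b\le1$, so $S\le4e^{2by}$. Corollary~\ref{cor:norms} then gives $\int Sz^2\le C\alpha^2$.
\end{proof}

\section{Averaging for large data}\label{sec:average}

We no longer assume that $u$ is near a soliton. Individual eigenfunctions are unstable when two eigenvalues are close, so we work with sums over the spectrum.

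\begin{proposition}\label{prop:average}
Fix $f\in L^1\cap L^\infty$, $M>0$, and $h\in C^\infty(\R)$ that vanishes on a neighborhood of $(-\infty,0]$. Assume \textbf{S1} with $a(t)=\epsilon f(\epsilon t)$ and $\|u(0)\|\le M$, and put
\[
Z(t)=\sum_jh\big(e^{-\frac43A(t)}\lambda_j[q(t)]\big).
\]
Then $\sup_{t\ge0}|Z(t)-Z(0)|\to0$ as $\epsilon\to0$, uniformly in $u(0)$.
\end{proposition}

Iterating Lemma~\ref{lem:darboux} gives the Lieb--Thirring bound $\sum_j\lambda_j^{3/2}\le\frac3{16}\|q\|^2$, as in \cite{BL}. So the eigenvalues are bounded, and so is the number of nonzero terms in $Z$.

We begin with two properties of eigenfunctions that need no spectral gap. Fix $0\le\vartheta\in C_c^\infty(-1,1)$ with $\vartheta>0$ on $[-\frac12,\frac12]$.

\begin{lemma}\label{lem:agmon}
Let $\|q\|\le M$, and let $L_q\psi=-\lambda\psi$ with $\|\psi\|=1$ and $\lambda\ge\kappa_0^2>0$. Put $\bar\rho=\vartheta*\psi^2$ and $\mathsf e=\psi^2+\psi_x^2$. With $C=C(M,\kappa_0)$, we have $\bar\rho\le C$ and
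\[
C^{-1}\bar\rho(x)\le\mathsf e(y)\le C\bar\rho(x)\quad(|x-y|\le1),\qquad\int\bar\rho^{\,s}\dd x\le\frac Cs\quad(0<s\le1).
\]
\end{lemma}

\begin{proof}
The equation $\psi_{xx}=(\lambda-q)\psi$ gives $\|\psi\|_{H^2}\le C$ and $|\mathsf e_x|\le(1+\lambda+|q|)\mathsf e$. So the values of $\mathsf e$ on $[x-1,x+1]$ are comparable, and $\bar\rho(x)\le C\mathsf e(y)$. On $\mathcal I=[x-\frac12,x+\frac12]$ we have $\|\psi_{xx}\|_{L^2(\mathcal I)}^2\le C\mathsf e(x)$. By interpolation, for every $\tau>0$,
\[
\mathsf e(x)\le C\|\psi\|_{H^1(\mathcal I)}^2\le\tau\mathsf e(x)+C_\tau\|\psi\|_{L^2(\mathcal I)}^2 .
\]
The choice $\tau=\frac12$ gives $\mathsf e(x)\le C\bar\rho(x)$.

For $k\in\mathbb Z$ let $p_k=\sup_{[k,k+1]}|\psi|$ and $Q_k=\int_k^{k+1}|q|$. Since $\psi=(\lambda-\partial_x^2)^{-1}(q\psi)$,
\[
p_i\le C\sum_ke^{-\kappa_0|i-k|}Q_kp_k .
\]
For $\tau>0$, the set $\mathcal K=\{k:Q_k>\tau\}$ has at most $M^2/\tau^2$ elements. For $\varsigma>0$ put
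\[
\varpi_i=\varsigma+\sum_{k\in\mathcal K}e^{-\kappa_0|i-k|/2},\qquad K=\sup_ip_i/\varpi_i<\infty .
\]
Then $\varpi_k\le e^{\kappa_0|i-k|/2}\varpi_i$. Splitting the sum according to whether $k\in\mathcal K$ gives $K\le C+C\tau K$. We fix $\tau$ with $C\tau\le\frac12$ and let $\varsigma\to0$. This yields $\bar\rho(x)\le Ce^{-\kappa_0\dist(x,\mathcal K)}$, and the integral bound follows.
\end{proof}

The next lemma is the main step. In view of \eqref{eq:total}, it says that an eigenfunction of the unforced flow has average speed $4\lambda$.

\begin{lemma}\label{lem:speed}
Assume \textbf{S1} with $a=0$ and $\|q(0)\|\le M$. Let $\psi(t)$ be a normalized eigenfunction with eigenvalue $-\lambda\le-\kappa_0^2$. For $T\ge1$,
\[
\Big|\frac1T\int_0^T\big(\langle q,\psi^2\rangle-\tfrac43\lambda\big)\dd t\Big|\le C(M,\kappa_0)\,T^{-1/3}.
\]
\end{lemma}

\begin{proof}
We pass to the frame that moves with speed $4\lambda$. There \eqref{eq:current} reads
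\[
\rho_t=2(q\rho)_x-4q\rho_x=-J_x .
\]
Convolving the first form with $\vartheta$ and using Lemma~\ref{lem:agmon}, we get $|\bar\rho_t|\le CQ\bar\rho$, where $Q(x)=\int_{x-1}^{x+1}|q|$. For $0<s\le\frac12$ define
\[
\Phi(t,x)=\int_{-\infty}^x\bar\rho^{\,s}\dd y,\qquad F(t)=\int\rho\,\Phi\dd x .
\]
Lemma~\ref{lem:agmon} gives $0\le F\le C/s$ and
\[
|\Phi_t|\le Cs\|Q\|\,\|\bar\rho^{\,s}\|\le Cs^{1/2}.
\]
It also gives $|J|\le C(1+|q|)\bar\rho$ and $|\bar\rho^{\,s}-1|\le Cs|\log\bar\rho|$. Hence
\[
\int|J|\,|\bar\rho^{\,s}-1|\dd x\le Cs\int(1+|q|)\bar\rho^{1/2}\dd x\le Cs .
\]
It follows that
\[
\dot F=\int J\bar\rho^{\,s}\dd x+\int\rho\,\Phi_t\dd x=\int J\dd x+O(s^{1/2}).
\]
Therefore $|\int_0^T\!\int J\dd x\dd t|\le C(s^{-1}+Ts^{1/2})$. We take $s=\frac12T^{-2/3}$ and use \eqref{eq:total}.
\end{proof}

To transfer this estimate to the forced flow, we use the continuity of
\[
\mathcal D(A,q)=\sum_je^{-\frac43A}h'\big(e^{-\frac43A}\lambda_j\big)\big(\langle q,\psi_j^2\rangle-\tfrac43\lambda_j\big),
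\]
where $\psi_j$ are the normalized eigenfunctions of $L_q$.

\begin{lemma}\label{lem:continuity}
The function $\mathcal D$ is bounded and uniformly continuous on bounded subsets of $\R\times L^2$. The functions $\lambda_j$ are Lipschitz on bounded subsets of $L^2$, uniformly in $j$.
\end{lemma}

\begin{proof}
Choose $K$ such that $L_q+K\ge1$ on the given set, and let $R_q=(L_q+K)^{-1}$. The operators $R_q:L^2\to H^2$ are uniformly bounded. They are Lipschitz in $q$, since $R_q-R_{\tilde q}=R_q(q-\tilde q)R_{\tilde q}$. The claim about $\lambda_j$ follows from the min-max principle.

Define a continuous function $k$ on $\R\times[0,1]$ by $k(A,0)=0$ and
\[
k\big(A,(K-\lambda)^{-1}\big)=(K-\lambda)e^{-\frac43A}h'\big(e^{-\frac43A}\lambda\big).
\]
Then $\mathcal D=\tr\big[(q+\frac43L_q)R_q\,k(A,R_q)\big]$. The factor $(q+\frac43L_q)R_q$ is bounded and Lipschitz in operator norm. The factor $k(A,R_q)$ is bounded and uniformly continuous in operator norm, by polynomial approximation of $k$. Its rank is bounded, so both properties pass to the trace.
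\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
The pair $(A(t),q(t))$ stays in a bounded set that depends only on $M$ and $\|f\|_{L^1}$. By \eqref{eq:lambda} we have $\dot Z=ad$, where $d(t)=\mathcal D(A(t),q(t))$ is bounded. Fix $T\ge1$ and put $\bar d(t)=T^{-1}\int_0^Td(t+s)\dd s$.

Let $\tilde q$ be the unforced solution with $\tilde q(0)=q(t)$. Its eigenvalues are constant, so Lemma~\ref{lem:speed} gives
\[
\Big|\frac1T\int_0^T\mathcal D\big(A(t),\tilde q(s)\big)\dd s\Big|\le CT^{-1/3}.
\]
By \eqref{eq:lip}, $|A(t+s)-A(t)|+\|q(t+s)-\tilde q(s)\|\le C_T\epsilon$ for $0\le s\le T$. Lemma~\ref{lem:continuity} now yields $|\bar d|\le CT^{-1/3}+o(1)$ as $\epsilon\to0$, uniformly in $t$ and $u(0)$.

Shifting the variable of integration gives
\[
\Big|\int_0^ta\,(d-\bar d)\dd t'\Big|\le CT\epsilon\|f\|_{L^\infty}+C\sup_{0\le s\le T}\|f(\cdot+\epsilon s)-f\|_{L^1}=o(1).
\]
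Hence $|Z(t)-Z(0)|\le C\|f\|_{L^1}T^{-1/3}+o(1)$. We let $\epsilon\to0$ and then $T\to\infty$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

It remains to collect the estimates and to remove the smoothness assumption on the data.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We scale to $c_*=4$ and take $\delta_1=\delta_5/2$. First let $v_*\in C_c^\infty$. Items 1 and 2 follow from Proposition~\ref{prop:long} and Corollary~\ref{cor:norms}. Item 5 follows from Proposition~\ref{prop:H1} and the same corollary. By \eqref{eq:mod} and Corollary~\ref{cor:norms} with $\varpi=\sqrt\omega$,
\begin{equation}\label{eq:loc}
c^{-1/2}|\dot\xi-c|^2\le C(\kappa^3\Lambda^2+a^2\kappa^{-3}),\qquad\int e^{-\sqrt c|x|}v^2\dd x\le C\kappa^3\Lambda^2 .
\end{equation}
This gives item 3.

For general $v_*$, we approximate by functions in $C_c^\infty$, in $L^2$ or in $H^1$ as appropriate. By \eqref{eq:lip}, the solutions converge in $L^2$, locally uniformly in time. Convergence of $q$ in $L^2$ implies convergence of $\kappa$, of $\mu$, and of $\psi$ in $H^2$. Hence $m$ and $n$ converge in $H^1_{\rm loc}$, and $r$ and $G$ converge in $L^2_{\rm loc}$. Proposition~\ref{prop:static} controls the tails uniformly, so $\xi$, $\Xi$ and $\Lambda$ converge too. By the same reasoning, all these quantities are continuous in $t$. The integrated form of \eqref{eq:mod} therefore passes to the limit, which shows that $c$ and $\xi$ are regular. Items 1, 2, 3 and 5, and the bounds of Proposition~\ref{prop:long}, persist by lower semicontinuity.

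Let $T=\infty$. The functions $e^{-2A}\kappa^3$ and $e^{-2A}\kappa^3\Lambda^2$ have bounded variation. So $c/c_{\rm ap}$ and $\Lambda$ converge. By the Cauchy--Schwarz inequality, $e^{-A(t)}\le1+\sqrt{tP(t)}$. Hence $\kappa^3\ge C^{-1}(1+t)^{-1}$, which is not integrable. Since $\kappa^3\Lambda^2$ is integrable, the limit of $\Lambda$ is zero. Item 4 follows from \eqref{eq:loc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We again scale to $c_*=4$. Since $\eta\le C\eta_*$ and $A(t)$ converges, Theorem~\ref{thm:one} shows that $c(t)$ converges. It also gives $|c-c_{\rm ap}|\le C\eta_*^2$ and $\|v\|_{H^1}\le C\eta_*$.

Let $v_*\in C_c^\infty$ and set $\xi_\sharp=\xi+2I$. Then
\[
v_\sharp=v(\cdot+2I)+\phi_c(\cdot+2I)-\phi_c,\qquad|I|\le CX\le C\eta_* .
\]
So items 1 and 2 follow from Proposition~\ref{prop:decay}. By \eqref{eq:mod} and Lemma~\ref{lem:phase},
\[
\dot\xi_\sharp=c+\frac{2a}{3\sqrt c}+2\mathcal E+a\Xi .
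\]
Since $\int_0^\infty|a\Xi|\le C\int_0^\infty|a|X\le C\eta_*^2$, we obtain item 3.

General data are approximated in $H^1\cap H^1_w$ as in the previous proof. The uniform bounds on $r$ in $H^1\cap H^1_w$ and on $G$ in $H^1_w$ control the tails of $I$ and of the integrals in \eqref{eq:I}. These therefore converge, and their limits are continuous in $t$. Thus $\xi_\sharp$ is regular, and the estimates persist.

For item 4, identity \eqref{eq:trace} gives $c^{3/2}=e^{2A}c_*^{3/2}-\frac32\|r\|^2$. Lemma~\ref{lem:rayleigh} gives
\[
9\|r\|^2\le\inf_{c',\xi'}\|u-\phi_{c'}(\cdot-\xi')\|^2\le\|v\|^2 .
\]
Both claims now follow from Corollary~\ref{cor:shelf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By \eqref{eq:lip} and Lemma~\ref{lem:continuity}, it suffices to prove item 1 for $u(0)\in H^\infty$. Put $\ell_j(t)=e^{-4A(t)/3}\lambda_j[q(t)]$, and fix $\tau>0$. For $k\ge1$ choose a smooth function $h_k:\R\to[0,1]$ that equals $0$ on $(-\infty,k\tau]$ and $1$ on $[(k+1)\tau,\infty)$. Let $Z_k=\sum_jh_k(\ell_j)$. The $\ell_j$ are uniformly bounded, so only a fixed finite number of the $Z_k$ can be nonzero. For small $\epsilon$, Proposition~\ref{prop:average} gives $|Z_k(t)-Z_k(0)|<1$ for all $k$ and $t$.

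Suppose that $\ell_j(t)>\ell_j(0)+2\tau$. Let $k\ge1$ be the least integer with $k\tau\ge\ell_j(0)$. Then $Z_k(0)\le j-1$ and $Z_k(t)\ge j$, a contradiction. The same argument applies with $0$ and $t$ exchanged. So $|\ell_j(t)-\ell_j(0)|\le2\tau$ for all $j$ and $t$. Since $|A|\le\|f\|_{L^1}$ and $\tau$ is arbitrary, item 1 follows.

For item 2, let $o(1)$ denote quantities that tend to zero with $\delta_4$, uniformly in $t$ and $u(0)$. Put $c_{N+1}=0$. Lemma~\ref{lem:continuity} and item 1 give
\[
c_j[u(t)]=c_je^{\frac43A(t)}+o(1),\qquad1\le j\le N+1 .
\]
The gaps between these numbers are therefore bounded below. Let $r_0=q(t)$, and let $r_j$ be the Darboux transform of $r_{j-1}$ for $j\le N$. By Lemma~\ref{lem:darboux},
\[
9\|r_N\|^2=e^{2A(t)}\|u(0)\|^2-6\sum_{j\le N}c_j[u(t)]^{3/2}=o(1).
\]
Starting from $\tilde r_N=0$, we apply Lemma~\ref{lem:inverse} to $r_{N-1},\dots,r_0$ in turn. This produces $\tilde r_0$ with $3\tilde r_0\in\Sigma(c_1[u(t)],\dots,c_N[u(t)])$ and $\|q(t)-\tilde r_0\|\le C\|r_N\|=o(1)$.
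\end{proof}

\appendix

\section{Well-posedness}\label{app:wp}

We explain why the force does not disturb the standard theory. The Bourgain space $X^{k,b}$ of \cite{Bou} has norm $\|e^{t\partial_x^3}u\|_{H^b_tH^k_x}$. By \cite{KPV}, there are $\frac12<b<b'<1$ such that
\[
\|\partial_x(u_1u_2)\|_{X^{0,b'-1}}\le C\|u_1\|_{X^{0,b}}\|u_2\|_{X^{0,b}} .
\]
On a time interval of length $T\le1$, the Duhamel operator maps $X^{k,b'-1}$ to $X^{k,b}$ with norm $O(T^{b'-b})$.

\begin{proof}[Proof of Lemma~\ref{lem:wp}]
On such an interval, the force satisfies
\[
\|au\|_{X^{k,b'-1}}\le\|au\|_{L^2_tH^k_x}\le C\|a\|_{L^2}\|u\|_{X^{k,b}} .
\]
The contraction argument of \cite{KPV} therefore gives a local solution that is Lipschitz in $(u(0),a)$. Its lifespan depends only on bounds for $\|u(0)\|$ and $\|a\|_{L^2}$. The bilinear estimate implies $\|\partial_x(u^2)\|_{X^{k,b'-1}}\le C_k\|u\|_{X^{k,b}}\|u\|_{X^{0,b}}$, so $H^k$ regularity persists. The identity $\|u(t)\|=e^{A(t)}\|u(0)\|$ holds for smooth solutions, and hence for all. Iteration gives global existence and \eqref{eq:lip}.

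For the weighted bound we follow \cite{Kato}. The weights $\varpi=e^{2wx}/(1+\tau e^{2wx})$ satisfy $\varpi'\ge0$ and $\varpi'+|\varpi'''|\le C\varpi$, uniformly in $\tau>0$. Let $u$ be a smooth solution and $Y_k=\sum_{i\le k}\int(\partial_x^iu)^2\varpi\dd x$. Integration by parts gives $\dot Y_k\le C(1+|a|)Y_k$, where $C$ depends on $k$, $w$ and $\|u\|_{H^{k+2}}$. We apply Gr\"onwall's inequality and let $\tau\to0$.
\end{proof}

\section{Inverting the Darboux transform}\label{app:inverse}

The proof of Theorem~\ref{thm:three} uses the following Lipschitz bound, which is uniform in the positions of the solitons.

\begin{lemma}\label{lem:inverse}
For $M,\gamma>0$ there are $\delta,C>0$ with the following property. Let $\|q\|\le M$ and $\lambda_1[q]-\lambda_2[q]\ge\gamma$, and let $r$ be the Darboux transform of $q$. Every $\tilde r$ with $\|\tilde r-r\|\le\delta$ is the Darboux transform of some $\tilde q$ with $\lambda_1[\tilde q]=\lambda_1[q]$ and $\|\tilde q-q\|\le C\|\tilde r-r\|$.
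\end{lemma}

\begin{proof}
By \eqref{eq:riccati} and \eqref{eq:trace}, both $m_x$ and $\kappa^2-m^2$ have $L^2$-norm at most $M$. Hence $|m|\le C$. Let $x_0$ be a point where $\psi$ is maximal. Then $\gamma\le\kappa^2\le\langle q,\psi^2\rangle\le M\psi(x_0)$. Define
\[
K_ih(x)=\int_{x_0}^x\Big(\frac{\psi(x)}{\psi(y)}\Big)^ih(y)\dd y,\qquad i=1,2,
\]
so that $(\partial_x+im)K_ih=h$.

For compactly supported $h\in L^2$ we have $K_1h\in H^1$. Write $K_1h=k+\alpha\psi$ with $k\perp\psi$. The spectral gap gives
\[
\gamma\|k\|^2\le\|(\partial_x+m)k\|^2=\|h\|^2 ,
\]
and therefore $\|k\|_{H^1}\le C\|h\|$. Evaluation at $x_0$ gives $|\alpha|=|k(x_0)|/\psi(x_0)\le C\|h\|$. So $K_1$ is bounded on $L^2$.

The function $\log\psi$ is Lipschitz. Testing $K_1$ with indicator functions of unit intervals thus shows that $\psi(x)/\psi(y)\le C$ for $y$ between $x_0$ and $x$. Consequently $|K_2h|\le C\big|K_1|h|\big|$, and $K_2$ is bounded from $L^2$ to $H^1$.

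For small $\delta$, the equation $z=K_2(r-\tilde r-z^2)$ has a solution with $\|z\|_{H^1}\le C\|\tilde r-r\|$, by contraction. The function $\tilde m=m+z$ satisfies $\kappa^2-\tilde m^2-\tilde m_x=\tilde r$. Put $\tilde q=\kappa^2-\tilde m^2+\tilde m_x$. Then $\exp(-\int_0^x\tilde m)$ is a positive eigenfunction of $L_{\tilde q}$ with eigenvalue $-\kappa^2$, so it is the ground state. Hence $\tilde r$ is the Darboux transform of $\tilde q$, and $\|\tilde q-q\|\le C\|z\|_{H^1}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMV} M.A. Alejo, C. Mu\~noz and L. Vega. The Gardner equation and the $L^2$-stability of the $N$-soliton solution of the Korteweg-de Vries equation. \emph{Trans. Amer. Math. Soc.} 365 (2013).
\bibitem{BL} R. Benguria and M. Loss. A simple proof of a theorem of Laptev and Weidl. \emph{Math. Res. Lett.} 7 (2000).
\bibitem{Ben} T.B. Benjamin. The stability of solitary waves. \emph{Proc. Roy. Soc. London A} 328 (1972).
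\bibitem{Bona} J. Bona. On the stability theory of solitary waves. \emph{Proc. Roy. Soc. London A} 344 (1975).
\bibitem{Bou} J. Bourgain. Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations II. \emph{Geom. Funct. Anal.} 3 (1993).
\bibitem{BK} T. Buckmaster and H. Koch. The Korteweg-de Vries equation at $H^{-1}$ regularity. \emph{Ann. Inst. H. Poincar\'e C} 32 (2015).
\bibitem{Crum} M.M. Crum. Associated Sturm-Liouville systems. \emph{Quart. J. Math.} 6 (1955).
\bibitem{Deift} P. Deift. Applications of a commutation formula. \emph{Duke Math. J.} 45 (1978).
\bibitem{DS} S.I. Dejak and I.M. Sigal. Long-time dynamics of KdV solitary waves over a variable bottom. \emph{Comm. Pure Appl. Math.} 59 (2006).
\bibitem{Hol} J. Holmer. Dynamics of KdV solitons in the presence of a slowly varying potential. \emph{Int. Math. Res. Not.} (2011).
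\bibitem{HZ} J. Holmer and K.Z. Zhang. A closed speed--position SDE for KdV solitons under multiplicative noise. arXiv:2611.37818 (2026).
\bibitem{Huang} G. Huang. An averaging theorem for perturbed KdV equation. arXiv:1301.1585 (2013).
\bibitem{KM} V.I. Karpman and E.M. Maslov. A perturbation theory for the Korteweg-de Vries equation. \emph{Phys. Lett. A} 60 (1977).
\bibitem{Kato} T. Kato. On the Cauchy problem for the (generalized) Korteweg-de Vries equation. \emph{Adv. Math. Suppl. Stud.} 8 (1983).
\bibitem{KN} D.J. Kaup and A.C. Newell. Solitons as particles, oscillators, and in slowly changing media: a singular perturbation theory. \emph{Proc. Roy. Soc. London A} 361 (1978).
\bibitem{KPV} C.E. Kenig, G. Ponce and L. Vega. A bilinear estimate with applications to the KdV equation. \emph{J. Amer. Math. Soc.} 9 (1996).
\bibitem{KV} R. Killip and M. Vi\c san. Orbital stability of KdV multisolitons in $H^{-1}$. \emph{Comm. Math. Phys.} 389 (2022).
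\bibitem{KnN} C.J. Knickerbocker and A.C. Newell. Shelves and the Korteweg-de Vries equation. \emph{J. Fluid Mech.} 98 (1980).
\bibitem{KP} S.B. Kuksin and A.L. Piatnitski. Khasminskii-Whitham averaging for randomly perturbed KdV equation. \emph{J. Math. Pures Appl.} 89 (2008).
\bibitem{Lax} P.D. Lax. Integrals of nonlinear equations of evolution and solitary waves. \emph{Comm. Pure Appl. Math.} 21 (1968).
\bibitem{MM} Y. Martel and F. Merle. Asymptotic stability of solitons for subcritical generalized KdV equations. \emph{Arch. Ration. Mech. Anal.} 157 (2001).
\bibitem{MV} F. Merle and L. Vega. $L^2$ stability of solitons for KdV equation. \emph{Int. Math. Res. Not.} (2003).
\bibitem{Miura} R.M. Miura. Korteweg-de Vries equation and generalizations I. \emph{J. Math. Phys.} 9 (1968).
\bibitem{MP} T. Mizumachi and D. Pelinovsky. B\"acklund transformation and $L^2$-stability of NLS solitons. \emph{Int. Math. Res. Not.} (2012).
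\bibitem{Mun} C. Mu\~noz. Soliton dynamics for generalized KdV equations in a slowly varying medium. \emph{Anal. PDE} 4 (2011).
\bibitem{PW} R.L. Pego and M.I. Weinstein. Asymptotic stability of solitary waves. \emph{Comm. Math. Phys.} 164 (1994).
\bibitem{WH1} R.W.S. Westdorp and H.J. Hupkes. Soliton amplification in the Korteweg-de Vries equation by multiplicative forcing. \emph{Commun. Pure Appl. Anal.} 24 (2025); arXiv:2404.01755.
\bibitem{WH2} R.W.S. Westdorp and H.J. Hupkes. Stability of stochastically forced solitons in the Korteweg-de Vries equation. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 14 (2026); arXiv:2504.17407.
\end{thebibliography}
\end{document}
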